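# Reynolds Stresses of Wall Bounded Turbulence from the Viscous Sub-layer to the Outer Scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimal model of L'vov, Pomyalov, Procaccia and Zilitinkevich gives Reynolds stresses that are constant in the log-layer and independent of the Reynolds number $L$. We keep its mean flow, but describe the large eddies by the forced, linearized Navier–Stokes equations with an eddy viscosity and a no-slip wall. We prove that these eddies are stable in three dimensions. For a broad class of self-similar forcings we then derive one formula for all components of the stress, with an error $O(1/\ln L)$ that is uniform from the wall to the outer scale. The leading part of the wall-parallel variances is $A\ln y\,\ln(L/y)/\ln L$. It contains Townsend's logarithmic law, a bounded inner peak with a defect proportional to $1/\ln L$, and an outer peak of height $(A/4)\ln L$ at $y=L^{1/2+o(1)}$. With $A$ taken from published near-wall simulations, it accounts for the measured Townsend–Perry slope.

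## Introduction

The mean velocity near a wall is well described by an inner law, an outer law and a logarithm that joins them. No comparable description of the velocity fluctuations is agreed upon. L'vov, Pomyalov, Procaccia and Zilitinkevich [1] proposed a four-parameter "minimal model" for the mean velocity $V$ and the Reynolds stress $W_{ij}$ in the whole boundary region. In its log-layer the trace of $W_{ij}$ is close to $(6\kappa)^2$ and is shared among the components as $\frac12:\frac14:\frac14$. Later data show that the wall-parallel variances are not constant there, and that they grow with the friction Reynolds number $L$ even in the buffer layer [2,3]. The model misses this because its balances are local, so that large eddies leave no footprint near the wall.

Several theories address this footprint. Townsend's attached eddies [4] are assumed to slip along the wall, which gives a variance $A\ln(L/y)$. Continued to the buffer layer, this law implies unbounded growth. Monkewitz and Nagib [5] argued instead for saturation with a defect $1/\ln L$. Chen and Sreenivasan [6] argue for a defect $L^{-1/4}$, on which Monkewitz [7] built a composite fit. Pirozzoli [8] finds $L^{-0.18}$ in simulations.

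The physical picture closest to ours is that each large eddy drives its own turbulent boundary layer. It is due to Bradshaw [9] and Spalart [10], and was developed in Refs. [8,11,12]. From scaling arguments Tong [11] obtained a bounded inner variance and an outer peak growing like $\ln\ln L$. Jiménez [12] also predicts an outer maximum. Y. Hwang [13] deduced the $1/\ln L$ defect after assuming that the variance is bounded. Computations with the eddy-viscosity linearized equations [14–16] show both Townsend's law and this defect [17,18]. We know of no derivation of these behaviors from one set of equations, and of no controlled formula that connects them.

In this paper we derive such a formula, Eq. (2.13). Slip, boundedness and stability are all deduced. The results are exact statements about a closure; they are not theorems about the nonlinear Navier–Stokes equations.

In Sec. I we formulate the model. In Sec. II we prove the stability of the log-layer, solve one case in closed form, and obtain the stress profiles. Section III compares them with published data, and Sec. IV lists the limitations. The matching across the viscous layer is proved in the Appendix.

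## I. Formulation of the model

### A. Mean flow and effective viscosity

We use wall units and consider the half-space $y>0$ with a constant momentum flux,

$$-W_{xy}+S=1,\qquad S=dV/dy,\qquad V(0)=0. \tag{1.1}$$

The mean profile is an input. Of the shear $S$ and of the effective viscosity $\nu(y)$ felt by large eddies, we require only that

$$|S|\le C,\qquad \nu\ge C^{-1},\qquad yS=\kappa^{-1}+O(1/y),\qquad \nu=cy+O(1), \tag{1.2}$$

with constants $\kappa,c>0$. An important role is played by

$$\Phi(y)=\int_0^y\frac{dy'}{\nu(y')}=\frac1c\ln y+\text{const}+O(1/y). \tag{1.3}$$

There are two natural choices of $\nu$. The usual one is $\nu=1/S$, for which $c=\kappa$ and $\Phi=V$. The solution of Ref. [1] satisfies (1.2) with this choice.

The second follows from the local units of Ref. [1], in which a momentum flux $P$ produces the shear $P\,S(y\sqrt P)$. Differentiation at $P=1$ gives

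$$1/\nu=S+\tfrac12 y\,dS/dy,\qquad c=2\kappa,\qquad \Phi=\tfrac12(V+yS). \tag{1.4}$$

This is Bradshaw's quasi-steady profile [9]. It can be used for smooth mean profiles for which it obeys (1.2).

### B. Equation for the large eddies

As in Refs. [14–18], we replace the nonlinear interactions by the effective viscosity and a random force:

$$\partial_t\mathbf u+V\partial_x\mathbf u+Su_y\hat{\mathbf x}+\nabla p=\nabla\cdot[\nu(\nabla\mathbf u+\nabla\mathbf u^T)]+\mathbf f_{\rm tot},\qquad \nabla\cdot\mathbf u=0,\qquad \mathbf u|_{y=0}=0. \tag{1.5}$$

Production, pressure, wall blocking and transport by the effective viscosity are thus all retained.

The force is a sum of uncorrelated waves with horizontal wave vectors $\mathbf k=k(\cos\theta,\sin\theta)$. Each wave has the self-similar form

$$k\,\mathbf f(ky)\exp\{i\mathbf k\cdot\mathbf x-i[k_xV(1/k)+k\sigma]t\}. \tag{1.6}$$

Its weight is $(dk/k)\,dm$, where $m$ is any $k$-independent measure on the direction $\theta$, the frequency $\sigma$ and the shape $\mathbf f$. We write $\langle\cdot\rangle$ for integration with $m$. We assume only that $|\sigma|$ is bounded and that $\langle\int|\mathbf f|^2dY\rangle<\infty$, where $Y=ky$.

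Let $\mathbf u_k(Y)$ be the amplitude of the response to (1.6). The Reynolds stress is

$$W_{ij}(y;L)=W^{\rm loc}_{ij}(y)+\int_{1/L}^{k_0}E_{ij}(k,y)\frac{dk}k,\qquad E_{ij}={\rm Re}\langle u_{k,i}\,u_{k,j}^*\rangle. \tag{1.7}$$

Here $k_0$ is a small constant, independent of $L$, which is fixed in Sec. II D. The term $W^{\rm loc}$ collects the small and the detached eddies. As in Ref. [1], it is bounded, does not depend on $L$, and has a limit as $y\to\infty$. Nothing else about it will be used.

### C. Summary of the scaled equations

Primes now denote $d/dY$. We set $\lambda=-i\sigma$, $\mu=\cos\theta$ and

$$n=k\nu(Y/k),\qquad U=V(Y/k)-V(1/k),\qquad s=U',\qquad \Lambda=\Phi(1/k).$$

Let $v$ be the vertical velocity and $\mathbf u_h=(a,b)$ the horizontal velocity along and across $\mathbf k$. Incompressibility reads $a=iv'$. With $\mathbf e=(1,0)$ and $q=i(p-2nv')$, Eq. (1.5) becomes

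$$\mathbf T\equiv n(\mathbf u_h'+iv\,\mathbf e),\qquad \mathbf T'=q\,\mathbf e+\mathbf F,\qquad q'=-T_a+F_v, \tag{1.8}$$

where $\mathbf T$ is the shear stress and

$$\begin{aligned}F_a&=(\lambda+i\mu U+4n)a+\mu sv-f_a,\\ F_b&=(\lambda+i\mu U+n)b-sv\sin\theta-f_b,\\ F_v&=if_v-i(\lambda+i\mu U)v.\end{aligned}$$

Equivalently, $\mathcal L_k(\mathbf u,\boldsymbol\varphi)=\int\mathbf f\cdot\boldsymbol\varphi^*dY$ for all test fields $\boldsymbol\varphi=(\alpha,\psi,\beta)$ with $\alpha=i\psi'$, where

$$\mathcal L_k=\int_0^\infty\Big\{n\big[(a'+iv)(\alpha'+i\psi)^*+4a\alpha^*+b'\beta'^*+b\beta^*\big]+(\lambda+i\mu U)\,\mathbf u\cdot\boldsymbol\varphi^*+sv\,\varphi_x^*\Big\}dY. \tag{1.9}$$

The pure log-layer, labelled $k=0$, has $n=cY$, $U=\kappa^{-1}\ln Y$ and $s=1/(\kappa Y)$.

We write $\|\cdot\|$ for the $L^2$ norm and

$$\|\mathbf u\|_k^2=\int_0^\infty(Y+k)\big(|\mathbf u'|^2+|\mathbf u|^2\big)dY.$$

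The space $H_k$ consists of the incompressible fields of finite norm, with $\mathbf u(0)=0$ if $k>0$ and $v(0)=0$ if $k=0$. Constants denoted by $C$ or implied in $O(\cdot)$ do not depend on $k$, $y$, $L$ or $\theta$, and are uniform for bounded $\lambda$.

## II. Analysis of the model

### A. Basic estimates

By (1.2), $n$ is comparable to $Y+k$, $|s|\le C/Y$ and $|U|\le C|\ln Y|$. Integration by parts, the Schwarz inequality and Hardy's inequality give

$$\|\mathbf u\|\le\|\mathbf u\|_0,\qquad |\mathbf u(Y)|^2\le C\ln(1+1/Y)\,\|\mathbf u\|_0^2,\qquad \|v/Y\|\le2\|a\|. \tag{2.1}$$

Hence $\mathcal L_k$ is bounded on $H_k$, and $H_k$ is compactly embedded in $L^2$. Since $v(0)=0$,

$$\int(Y+k)\big(|v''+v|^2+4|v'|^2\big)dY=\int(Y+k)\big(|v''|^2+2|v'|^2+|v|^2\big)dY.$$

The viscous part of (1.9) therefore controls the whole norm:

$${\rm Re}\,\mathcal L_k(\mathbf u,\mathbf u)\ge C^{-1}\|\mathbf u\|_k^2+({\rm Re}\,\lambda-C)\|\mathbf u\|^2. \tag{2.2}$$

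It follows that the problem obeys the Fredholm alternative and that its spectrum is discrete.

Next we show that the stress is nearly constant close to the wall. In the norm of $L^2(0,2)$, any solution of the two differential equations in (1.8) satisfies

$$\|\mathbf T'\|\le C\big(\|\mathbf T\|+\|\mathbf F\|+\|F_v\|\big). \tag{2.3}$$

Indeed, the second equation bounds $q'$. The first, integrated against a smooth bump, bounds an average of $q$. Together they bound $q$, and hence $\mathbf T'$.

For a solution in $H_k$, put $M=\|\mathbf u\|_k+\|\mathbf f\|$. By (2.1) the right side of (2.3) is at most $CM$, so $\mathbf T(Y)-\mathbf T(0)=O(MY^{1/2})$. Also $v=O(MY^{1/2})$. For $Y\le1$ we thus have

$$\mathbf r(Y)\equiv\int_0^Y\Big[\frac{\mathbf T-\mathbf T(0)}n-iv\,\mathbf e\Big]dY'=O(MY^{1/2}). \tag{2.4}$$

For $k>0$, write $\boldsymbol\tau=\mathbf T(0)$ for the wall stress. Integration from the no-slip wall gives

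$$\mathbf u_h=\boldsymbol\tau\,\Phi(y)+\mathbf r,\qquad |\boldsymbol\tau|\le CM/\Lambda, \tag{2.5}$$

where the bound comes from setting $Y=1$. For $k=0$, a nonzero $\mathbf T(0)$ would make $\|\mathbf u\|_0$ infinite. Thus

$$\mathbf T(0)=0,\qquad \mathbf u_h=\mathbf g+\mathbf r \tag{2.6}$$

with a finite slip velocity $\mathbf g$. Townsend's boundary condition is therefore a consequence of $\nu\propto y$.

### B. Stability of the log-layer

The stability of turbulent mean profiles is known from computations [14,15,19]. For the log-layer it can be proved.

**For all $c,\kappa>0$ and every direction $\theta$, each eigenvalue of the $k=0$ problem has ${\rm Re}\,\lambda\le-c$. The bound is attained at $\theta=\pi/2$.**

Let $\mathbf f=0$ and $\chi=Y(v''-v)$. Eliminating $q$ from (1.8) gives $T_a''+T_a=F_a'+F_v$, which reduces to

$$(\lambda+i\mu U)\chi+\frac{i\mu v}{\kappa Y}=cY(\chi''-\chi). \tag{2.7}$$

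Since $T_a=ic(\chi+2Yv)$, Eqs. (2.3) and (2.6) show that $\chi(0)=0$ and $\chi'\in L^2(0,2)$.

Fix a smooth function $\zeta$ that equals 1 on $[0,1]$ and vanishes beyond 2, and let $\rho=\zeta^2(Y/R)$. Multiply (2.7) by $\rho\chi^*$, integrate, and take the real part. This amounts to weighting the squared vorticity by $1/|U''|$, as in Rayleigh's inflection-point argument. The terms at $Y=0$ vanish, and

$${\rm Re}\,\lambda\int\rho|\chi|^2+c\int\rho Y\big(|\chi'|^2+|\chi|^2\big)=\frac c2\int(\rho Y)''|\chi|^2-\frac\mu\kappa\,{\rm Im}\int\rho'\,v\,v'^*.$$

Both integrands on the right live on $[R,2R]$, where $\rho'$ and $(\rho Y)''$ are $O(1/R)$. As $\int|\chi|^2dY/Y\le C\|\mathbf u\|_0^2$, the right side tends to zero as $R\to\infty$. Since $cY$ dominates ${\rm Re}\,\lambda$ at large $Y$, the integrals on the left stay finite, and

$${\rm Re}\,\lambda\,\|\chi\|^2+c\|\chi\|_0^2=0. \tag{2.8}$$

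The first inequality of (2.1) holds for any scalar function. So either ${\rm Re}\,\lambda\le-c$ or $\chi=0$.

If $\chi=0$, then $v''=v$ with $v(0)=0$ and $v\in L^2$, so $v=0$. The equation for $b$ then gives (2.8) with $b$ in place of $\chi$, and again ${\rm Re}\,\lambda\le-c$. Finally, $b=e^{-Y}$ is an eigenfunction with $\lambda=-c$ at $\theta=\pi/2$. This completes the proof.

The form $\mathcal L_0$ depends continuously on $\lambda$ and $\theta$. By the Fredholm alternative it is therefore invertible on $H_0$, uniformly in $\theta$ and in bounded $\lambda$ with ${\rm Re}\,\lambda\ge0$.

Let $\mathbf u_0$ be the response to $\mathbf f$ and $\mathbf g$ its slip velocity. We define

$$I_{ij}(Y)={\rm Re}\langle u_{0,i}u_{0,j}^*\rangle,\qquad A_{ij}={\rm Re}\langle g_ig_j^*\rangle,\qquad Q_{ij}(\eta)=\int_\eta^\infty I_{ij}\frac{dY}Y+A_{ij}\ln\eta. \tag{2.9}$$

By (2.1) and (2.6), $I=O(1/Y)$ at large $Y$ and $I-A=O(Y^{1/2})$ at small $Y$. Hence $Q(0)$ is finite. Since $\mathbf g$ is horizontal, $A_{iy}=0$.

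### C. A solution in closed form

The simplest forcing drives streamwise rolls, with $\theta=\pi/2$, $f_x=0$, $f_y=Ye^{-Y}$ and $f_z=if_y'$. Substitution in (1.8) shows that

$$u_y=\frac{Ye^{-Y}}{\lambda+2c},\qquad u_z=\frac{i(1-Y)e^{-Y}}{\lambda+2c},\qquad u_x=-\frac{e^{-Y}}{\kappa(\lambda+c)(\lambda+2c)}.$$

Therefore

$$A_{zz}=\Big\langle\frac1{\sigma^2+4c^2}\Big\rangle,\qquad A_{xx}=\Big\langle\frac{\kappa^{-2}}{(\sigma^2+c^2)(\sigma^2+4c^2)}\Big\rangle,$$

and both are positive. The intensity functions, which the attached-eddy theory has to postulate, are

$$(I_{xx},I_{yy},I_{zz},I_{xy})=\big(A_{xx},\;A_{zz}Y^2,\;A_{zz}(1-Y)^2,\;-c\kappa A_{xx}Y\big)\,e^{-2Y}.$$

For a flat frequency spectrum of increasing width, $A_{xx}/A_{zz}\to1/(3c^2\kappa^2)$. With the choice (1.4) this ratio is $1/(12\kappa^4)$.

### D. Response in the presence of the no-slip wall

We return to general forcing. The following is proved in the Appendix.

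**There is $k_0>0$ such that all free modes of (1.5) with $0<k\le k_0$ decay. For these $k$,**

$$\begin{aligned}\mathbf u_k(Y)&=\boldsymbol\tau\,\Phi(y)+\mathbf u_0(Y)-\mathbf g+O\big(Y^{1/2}/\Lambda+k^{1/3}\big)\|\mathbf f\|,&&Y\le1,\\ \mathbf u_k(Y)&=\mathbf u_0(Y)+O\big(Y^{-1/2}/\Lambda\big)\|\mathbf f\|,&&Y\ge1,\\ (\Lambda+G)\,\boldsymbol\tau&=\mathbf g+O(k^{1/3})\|\mathbf f\|.\end{aligned} \tag{2.10}$$

Here $G(\theta,\lambda)$ is a bounded $2\times2$ matrix determined by the log-layer problem. The last line is a friction law for a single eddy, valid to all orders in $1/\Lambda$.

### E. Profiles of the Reynolds stress

We now sum over the eddies, suppressing the tensor indices. Define

$$D_{ij}=-\frac c2\,{\rm Re}\big\langle(G\mathbf g)_i\,g_j^*+g_i\,(G\mathbf g)_j^*\big\rangle.$$

By (2.10), $\Lambda\boldsymbol\tau=\mathbf g-G\mathbf g/\Lambda+O(\Lambda^{-2})\|\mathbf f\|$. For $Y\le1$ we also have $0\le1-\Phi(y)/\Lambda\le C|\ln Y|/\Lambda$. In the terms that contain $\mathbf u_0-\mathbf g=O(Y^{1/2})\|\mathbf f\|$, we may therefore replace $\boldsymbol\tau\Phi$ by $\mathbf g$ with an error $O(Y^{1/3}/\Lambda)$. This gives

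$$E=\Big[A+\frac{2D}{c\Lambda}+O(\Lambda^{-2})\Big]\frac{\Phi(y)^2}{\Lambda^2}+I(Y)-A+O\Big(\frac{Y^{1/3}}\Lambda+k^{1/3}\Big),\qquad Y\le1. \tag{2.11}$$

For $Y\ge1$ we have simply $E=I(Y)+O(1/(Y\Lambda))$.

Let $J(y,\ell)$ be the contribution of all eddies larger than $\ell$, where $\ell\ge\max(y,1/k_0)$. By (1.2), $|dk|/k=[c+O(k)]\,|d\Lambda|$. Integration of (2.11) then yields

$$J(y,\ell)\equiv\int_0^{1/\ell}E\frac{dk}k=cA\frac{\Phi(y)^2}{\Phi(\ell)}+D\frac{\Phi(y)^2}{\Phi(\ell)^2}+Q(0)-Q\Big(\frac y\ell\Big)+O\Big(\frac1{\ln\ell}\Big). \tag{2.12}$$

In particular the integral converges, so $W^\infty(y)\equiv W(y;\infty)$ is finite at every $y$. Define

$$B(y)=W^\infty(y)-cA\Phi(y)-D-Q(0).$$

For $y\le1/k_0$ this function is bounded, by (2.12). For larger $y$, split the integral in (1.7) at $k=1/y$. The part $k<1/y$ is $J(y,y)$. The part $k>1/y$ equals $Q(1)+O(1/\ln y)$, as one sees by dividing the error integral at $Y=y^{1/2}$. Adding the two parts gives $B(y)=W^{\rm loc}(y)+O(1/\ln y)$.

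Since $W(y;L)=W^\infty(y)-J(y,L)$, we arrive at the main result.

**Under the assumptions of Sec. I, as $L\to\infty$ and uniformly for $0\le y\le L$,**

$$\boxed{\,W_{ij}(y;L)=cA_{ij}\Phi(y)(1-\xi)+D_{ij}(1-\xi^2)+B_{ij}(y)+Q_{ij}\Big(\frac yL\Big)+O\Big(\frac1{\ln L}\Big),\qquad \xi=\frac{\Phi(y)}{\Phi(L)}.\,} \tag{2.13}$$

**The functions $B$ and $Q$ are bounded on this range and do not depend on $L$. Moreover $B(\infty)=W^{\rm loc}(\infty)$ and $A_{iy}=D_{iy}=0$.**

The forcing enters the first two terms only through the constants $A$ and $D$. The components $W_{yy}$ and $W_{xy}$ contain neither term. They stay bounded and tend to constants for $1\ll y\ll L$, so that $W^{\rm loc}_{xy}$ can be chosen to satisfy (1.1) exactly at $L=\infty$.

### F. The three regions

#### 1. Viscous and buffer layers

At fixed $y$, the terms of (2.11) after the first integrate to $O(L^{-1/3})$. Hence

$$E=A\frac{\Phi(y)^2}{\Phi(1/k)^2}+O(\Lambda^{-3}),\qquad W^\infty(y)-W(y;L)=cA\frac{\Phi(y)^2}{\Phi(L)}+O\Big(\frac1{\ln^2L}\Big). \tag{2.14}$$

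The inner peak saturates, and the premultiplied spectrum near the wall has no plateau. This proves, within the model, the defect law proposed in Refs. [5,13]. It also identifies its coefficient with the constant $A$ of the outer layer.

#### 2. Outer layer

At fixed $\eta=y/L$ we have $\xi\to1$ and $c\Phi(y)(1-\xi)\to-\ln\eta$. Therefore

$$W\to W^{\rm loc}(\infty)+\int_\eta^\infty I\frac{dY}Y=W^{\rm loc}(\infty)+Q(0)-A\ln\eta+O(\eta^{1/2}). \tag{2.15}$$

These are Townsend's laws.

#### 3. Log-layer and the outer peak

By (1.3), Eq. (2.13) implies that for $1\le y\le L$,

$$W_{ij}=A_{ij}\frac{\ln y\,\ln(L/y)}{\ln L}+O(1). \tag{2.16}$$

Suppose $A_{xx}>0$. The first term of (2.13) is $cA_{xx}\Phi(L)\,\xi(1-\xi)$ and the others are bounded, so $\xi\to\frac12$ at the maximum of $W_{xx}$. There $y\to\infty$ and $y/L\to0$, and the other terms converge. Hence

$$\max_yW_{xx}=\frac{A_{xx}}4\ln L+\text{const}+o(1),\qquad y_{\max}=L^{1/2+o(1)}. \tag{2.17}$$

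The same holds for $W_{zz}$ if $A_{zz}>0$. The variance is thus bounded at each fixed $y$, although its maximum is unbounded. The peak is much higher than the $\ln\ln L$ of Ref. [11], because the eddies weaken only logarithmically toward the wall and keep accumulating down to $y\sim L^{1/2}$.

At $y=L^\gamma$ with $0<\gamma<1$, the partition $\frac12:\frac14:\frac14$ of Ref. [1] is replaced asymptotically by $A_{xx}:0:A_{zz}$.

The mean slope of the first term of (2.13) between two heights in the log-layer is

$$-\frac{\Delta W}{\Delta\ln y}=A\,(\xi_1+\xi_2-1). \tag{2.18}$$

Over the customary fitting range $3\sqrt L<y<0.15L$ [2], it tends to $A/2$. A Townsend–Perry constant fitted over that range is therefore about half of the true asymptotic slope.

## III. Comparison with published numerical and experimental data

We use only published fits and the leading terms of Sec. II, with the viscosity (1.4). Write $Z=V+yS=2\Phi$. For $y\ge50$ we take $V=\kappa^{-1}\ln y+4.27$ and $\kappa=0.384$ [3].

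### A. Growth of the near-wall variance

Pirozzoli [8] represents pipe simulations up to $L\approx12000$ by $W_{xx}={\rm const}(y)-b_P(y)L^{-0.18}$. Equation (2.14) requires $b_P\propto Z^2$, a shape that he also found in the spectra of individual scales. Table I tests this.

**Table I.** The coefficient $b_P$ from Table 2 of Ref. [8]. At $y=15$ we use the customary values $V\approx10.7$ and $yS\approx5.1$.

| $y$ | 1 | 15 | 50 | 100 | 200 | 400 |
|---|---|---|---|---|---|---|
| $b_P$ | 0.396 | 14.2 | 20.4 | 25.2 | 31.2 | 37.8 |
| $Z$ | 2.0 | 15.8 | 17.1 | 18.9 | 20.7 | 22.5 |
| $b_P/Z^2$ | 0.099 | 0.057 | 0.070 | 0.071 | 0.073 | 0.075 |

For $y\ge50$ the ratio stays within 4% of 0.072. Closer to the wall it deviates by 20–40%, while $b_P$ itself varies by a factor of nearly 100 across the table.

Equation (2.14) also gives the near-wall spectrum a local decay exponent $2/[\kappa Z(1/k)]$, with no free parameter. For wavelengths from $10^3$ to $10^4$ it falls from 0.26 to 0.20. The exponent fitted to the spanwise spectra over this range is $0.18\pm0.016$ [8]. The model thus suggests that the reported small powers are local approximations to $1/\ln^2$.

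### B. Slope in the log-layer and the outer peak

Between $L=10^3$ and $10^4$ the fit of Ref. [8] increases by $0.0979\,b_P$. Equation (2.14) gives the increase

$$\kappa A_{xx}Z(y)^2\Big[\frac1{Z(10^3)}-\frac1{Z(10^4)}\Big]=0.00300\,A_{xx}Z(y)^2.$$

With $b_P/Z^2=0.072$ this fixes $A_{xx}\approx2.35$.

At $L=10^5$ the range $3\sqrt L<y<0.15L$ has $\xi_1+\xi_2-1=0.537$. Equation (2.18) then predicts the slope 1.26, which is the measured value [2]. If the largest eddy is taken to be $L/4$ instead of $L$, the same steps give $A_{xx}\approx1.8$ and the slope 1.25. Such closeness is partly fortuitous, since the terms with $D$ and $Q$ have been left out.

For the growth of the outer peak, these two choices give $A_{xx}/4\approx0.59$ and $0.44$. The value inferred from pipe experiments is about 0.42 [20].

### C. The spanwise component

The example of Sec. II C gives $A_{xx}/A_{zz}\approx3.8$, while the published slopes [2,3] have the ratio $1.26/0.387\approx3.3$. This is only a rough check, because the two slopes come from different flows and different ranges. At $L=5200$ the spanwise variance has a logarithmic range and the streamwise variance does not [3]. The leading term of (2.13) gives both the same shape and cannot explain this difference.

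## IV. Summary: reach and limitations of the model

Equation (2.13) extends the description of the Reynolds stress in Ref. [1] to arbitrarily large Reynolds numbers, with a uniformly vanishing error. It holds for every viscosity and mean profile obeying (1.2), and for every forcing of the class (1.6). A single constant $A$ for each wall-parallel component governs:

- the approach of the inner profile to its finite limit, Eq. (2.14);
- Townsend's law in the outer layer, Eq. (2.15);
- the growth of the outer peak, Eq. (2.17);
- the apparent slope in the log-layer, Eq. (2.18).

The limitations are as follows. The scalar effective viscosity and the self-similar force are closure assumptions. The mean velocity is not improved, and the outer geometry enters only through the cutoff $1/L$, so the channel core is not described. Eddies with $k>k_0$ remain in $W^{\rm loc}$. The constants $A$ and $D$ and the functions $B$ and $Q$ depend on the forcing. Finally, the expansion parameter $1/\ln L$ is not very small in any existing experiment, and the comparisons of Sec. III do not exclude the power laws of Refs. [6,8].

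## Appendix: Validation of the matching across the viscous layer

We prove the statement of Sec. II D. The device of summing all powers of $1/\Lambda$ through a logarithmically singular solution is familiar from problems with small holes in the plane [21].

Let $\lambda$ lie in a bounded subset of ${\rm Re}\,\lambda\ge0$, and let $\mathbf u\in H_k$ be a solution, with $M$ and $\boldsymbol\tau$ as in Sec. II A. Put $\delta=k^{1/3}$. From (1.2),

$$|n-cY|\le Ck,\qquad \Big|s-\frac1{\kappa Y}\Big|+\Big|\frac1n-\frac1{cY}\Big|\le\frac{Ck}{Y(Y+k)}. \tag{A1}$$

Integration from $Y=1$ gives

$$\Big|U-\frac{\ln Y}\kappa\Big|+\Big|\Phi(Y/k)-\Lambda-\frac{\ln Y}c\Big|\le C\Big[k+\ln\Big(1+\frac kY\Big)\Big]. \tag{A2}$$

The right side of (A2) and the function $k/(Y+k)$ are $O(\delta)$ in $L^2(0,2)$. This remains true after multiplication by any fixed power of $1+|\ln Y|$.

We use test fields $\boldsymbol\varphi$ with compact support in $(0,\infty)$. They are dense in $H_0$, because $\int Y|\mathbf u'|^2dY$ is the Dirichlet integral of a radial function in the plane, where a point has zero capacity. Cutting off $a$ near the wall changes $\int a\,dY$ by a vanishing amount, which a small bump on $(1,2)$ restores.

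**1. Subtraction of the logarithm.** Let $\mathbf w_k$ be the incompressible field that has, on $(0,1)$, the horizontal part $\boldsymbol\tau[\Phi(Y/k)-\Lambda]$ and a vertical part vanishing at the wall. For $Y\ge1$ continue it by $v=v(1)\zeta(Y)$, $a=iv'$ and $b=0$. Define $\mathbf w_0$ in the same way from $\boldsymbol\tau c^{-1}\ln Y$.

On $(0,1)$ we have $n\mathbf w_{k,h}'=cY\mathbf w_{0,h}'=\boldsymbol\tau$. The most singular term of (1.9) is therefore the same for both fields, namely

$$\int_0^1\boldsymbol\tau\cdot\boldsymbol\varphi_h'^*\,dY=\boldsymbol\tau\cdot\boldsymbol\varphi_h^*(1).$$

The other terms have at most logarithmic singularities. By (2.1), (A1) and (A2),

$$|\mathcal L_0(\mathbf w_0,\boldsymbol\varphi)|\le C|\boldsymbol\tau|\,\|\boldsymbol\varphi\|_0,\qquad |\mathcal L_k(\mathbf w_k,\boldsymbol\varphi)-\mathcal L_0(\mathbf w_0,\boldsymbol\varphi)|\le C\delta|\boldsymbol\tau|\,\|\boldsymbol\varphi\|_0. \tag{A3}$$

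**2. The regular part.** Set $\tilde{\mathbf u}=\mathbf u-\mathbf w_k$. By (2.5), $\tilde{\mathbf u}_h=\Lambda\boldsymbol\tau+\mathbf r$ on $(0,1)$. On this interval, therefore,

$$|\tilde{\mathbf u}_h|\le CM,\qquad |\tilde v|\le CMY,\qquad |\tilde{\mathbf u}_h'|\le CM\frac{Y^{1/2}}{Y+k}.$$

Thus $\tilde{\mathbf u}\in H_0$ with $\|\tilde{\mathbf u}\|_0\le CM$. We claim that

$$|\mathcal L_k(\tilde{\mathbf u},\boldsymbol\varphi)-\mathcal L_0(\tilde{\mathbf u},\boldsymbol\varphi)|\le C\delta M\|\boldsymbol\varphi\|_0. \tag{A4}$$

On $Y\ge1$ all coefficients differ by $O(k)$. On $(0,1)$ the terms with $U$ and $s$ are covered by (A1) and (A2). The largest viscous term is bounded by

$$Ck\Big(\int_0^1|\tilde{\mathbf u}_h'|^2\frac{dY}Y\Big)^{1/2}\|\boldsymbol\varphi\|_0\le Ck^{1/2}M\|\boldsymbol\varphi\|_0,$$

which proves the claim. Combining (A3), (A4) and the equation for $\mathbf u$, we find

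$$\mathcal L_0(\tilde{\mathbf u},\boldsymbol\varphi)=\int\mathbf f\cdot\boldsymbol\varphi^*dY-\mathcal L_0(\mathbf w_0,\boldsymbol\varphi)+O(\delta M)\|\boldsymbol\varphi\|_0.$$

Since $\mathcal L_0$ is invertible by Sec. II B,

$$\mathbf u=\mathbf w_k+\mathbf u_0+\mathbf h+\mathbf d,\qquad \|\mathbf h\|_0\le C|\boldsymbol\tau|,\qquad \|\mathbf d\|_0\le C\delta M. \tag{A5}$$

Here $\mathbf h\in H_0$ solves $\mathcal L_0(\mathbf h,\boldsymbol\varphi)=-\mathcal L_0(\mathbf w_0,\boldsymbol\varphi)$. It is linear in $\boldsymbol\tau$ and has no other dependence on $k$.

**3. Uniform bound and stability.** Equations (2.2), (2.5) and (A5) give

$$M\le C\big(\|\mathbf f\|+\|\mathbf u\|\big)\le C\|\mathbf f\|+CM/\Lambda.$$

For $k$ below some $k_0$ it follows that $M\le C\|\mathbf f\|$. There is then no eigenvalue in the chosen set of $\lambda$, and the forced problem has a unique solution.

This set may be taken to contain every possible eigenvalue with ${\rm Re}\,\lambda\ge0$. Indeed, for such an eigenvalue (2.2) bounds ${\rm Re}\,\lambda$ and $\|\mathbf u\|_k/\|\mathbf u\|$. The imaginary part of $\mathcal L_k(\mathbf u,\mathbf u)=0$ then bounds ${\rm Im}\,\lambda$, uniformly in $k$. Hence all free modes decay. The second line of (2.10) follows from (A5) and (2.1).

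**4. The friction law.** The field $\boldsymbol\Gamma=\mathbf w_0+\mathbf h$ solves the unforced log-layer equations for $Y>0$. By (2.3) its stress is continuous at the wall. The wall value is $\boldsymbol\tau$, because $\|\mathbf h\|_0$ is finite. As in (2.4), for $Y\le1$,

$$\boldsymbol\Gamma_h=c^{-1}\boldsymbol\tau\ln Y-G\boldsymbol\tau+O(|\boldsymbol\tau|Y^{1/2}),\qquad \Gamma_y=O(|\boldsymbol\tau|Y^{1/2}). \tag{A6}$$

This defines $G$, and setting $Y=1$ shows that $G$ is bounded.

Now compare $\mathbf u$ with $\hat{\mathbf u}=\mathbf u_0+\boldsymbol\Gamma$, marking by hats the quantities formed from $\hat{\mathbf u}$ with the log-layer coefficients. We have $\mathbf u-\hat{\mathbf u}=\mathbf d+\mathbf w_k-\mathbf w_0$ and

$$\mathbf T-\hat{\mathbf T}=(n\mathbf w_k'-cY\mathbf w_0')_h+(n-cY)\tilde{\mathbf u}_h'+cY\mathbf d_h'+i(nv-cY\hat v)\,\mathbf e.$$

The first bracket vanishes on $(0,1)$, and every term is $O(\delta M)$ in $L^2(0,2)$. The same bound holds for $\mathbf F-\hat{\mathbf F}$ and $F_v-\hat F_v$. This follows from (A1), (A2) and (2.1), since $|\mathbf u|\le CM$ and $|v|\le CMY$ on $(0,2)$.

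Inequality (2.3) involves no coefficients, so it applies to the differences. Both stresses equal $\boldsymbol\tau$ at the wall, and therefore $|\mathbf T-\hat{\mathbf T}|\le C\delta MY^{1/2}$. Inserting this in (2.4) and using (A1), we get for $Y\le1$

$$|\mathbf r-\hat{\mathbf r}|\le C\delta M+CM\int_0^1\frac{k\,dY}{Y^{1/2}(Y+k)}\le C\delta M.$$

By (A6), $\hat{\mathbf r}=\mathbf u_{0,h}-\mathbf g+O(|\boldsymbol\tau|Y^{1/2})$. Also $v-\hat v=O(\delta M)$. Together with (2.5), these give the first line of (2.10).

Finally, at $Y=1$,

$$\mathbf u_h=\Lambda\boldsymbol\tau+\mathbf r,\qquad \hat{\mathbf u}_h=\mathbf g-G\boldsymbol\tau+\hat{\mathbf r},\qquad \mathbf u_h-\hat{\mathbf u}_h=\mathbf d_h=O(\delta M).$$

Subtraction gives the third line of (2.10) and completes the proof.
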